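# A short proof of the multiplier theorem for ultraspherical Grushin operators, and its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casarino, Ciatti and Martini proved a Mihlin–Hörmander theorem for the Grushin operators $\Delta_d-\Delta_k$ on $\mathbb S^d$, for smoothness $s>\max\{d,2k\}/2$. We give a short proof. A monotonicity property of spherical harmonics makes the sum over a spectral cluster telescope, so no turning-point asymptotics are needed. A final section lowers the requirement to the optimal $s>d/2$ for every $k$.

## 1. Introduction

Let $1\le k<d$. On the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$, put $Z_{\mu\nu}=z_\mu\partial_\nu-z_\nu\partial_\mu$ and $\Delta_r=-\sum_{0\le\mu<\nu\le r}Z_{\mu\nu}^2$. The ultraspherical Grushin operator is
$$L=\Delta_d-\Delta_k=-\sum_{X\in\mathcal X}X^2,\qquad \mathcal X=\{Z_{\mu\nu}:\ \mu<\nu,\ \nu>k\}.$$
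Let $H^s$ be the $L^2$ Sobolev space on $\mathbb R$, and fix a nonzero $\eta\in C_c^\infty((0,\infty))$.

**Theorem A** (Casarino–Ciatti–Martini [3, Theorem 1.1]). *Let $s>\max\{d,2k\}/2$.*

*(i) For every continuous $F$ supported in $[-1,1]$,*
$$\sup_{t>0}\|F(t\sqrt L)\|_{L^1\to L^1}\lesssim_s\|F\|_{H^s}.$$

*(ii) For every bounded Borel $F$ that is continuous on $(0,\infty)$,*
$$\|F(\sqrt L)\|_{L^1\to L^{1,\infty}}\lesssim_s\sup_{t\ge0}\|\eta\,F(t\,\cdot)\|_{H^s}.$$
*If the right side is finite, $F(\sqrt L)$ is also bounded on $L^p$ for $1<p<\infty$.*

**Previous results.** The case $d=2$ was proved in [2]. To my knowledge, the only proof of the general case is that of [3]. Its core is a weighted spectral cluster estimate. That estimate starts from uniform bounds for ultraspherical polynomials across their turning points, derived in the companion paper [4] from asymptotics of Olver and of Boyd and Dunster. Products of $d-k$ such bounds are then summed, separately in an elliptic and a subelliptic regime.

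For Grushin operators on $\mathbb R^d$, the threshold $\max\{d,2k\}/2$ is due to Martini and Sikora [10], and the sharp threshold $d/2$ to Martini and Müller [9]. Whether $d/2$ suffices on the sphere when $2k>d$ is left open in [3].

**What is new.** We prove the cluster estimate from a polynomial identity (Lemma 1) and Markov's inequality (Lemma 2). One argument covers all $d$, all $k$ and both regimes. Ultraspherical polynomials are estimated only on $[1,\infty)$, where they are averages of positive functions. We also dispense with the two-sided distance estimates and the abstract multiplier theorem of [3]. No result of [2, 3, 4] is used.

Sections 2–5 contain the whole proof of Theorem A. Section 6 is a supplement, which answers the question left open in [3].

**Theorem B.** *Theorem A holds for every $s>d/2$, for all $1\le k<d$.*

The number $d/2$ cannot be lowered [11].

**Borrowed ideas.** The general scheme combines cluster bounds, a weighted Cauchy–Schwarz inequality and finite propagation speed. It comes from [5, 7, 10, 2, 3]. The statement of Proposition 3 is essentially that of [3, Propositions 5.1 and 5.2]. Lemma 4 is a variant of [3, Proposition 4.1] and uses the same iteration. Section 6 is inspired by the second-layer localisation in [9, 14].

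## 2. Notation and standard facts

Put $n=d-k$ and write $z=(y,x)\in\mathbb R^{k+1}\times\mathbb R^n$, and likewise $z'=(y',x')$. Spheres carry their invariant probability measures; that of $\mathbb S^d$ is $\sigma$. The kernel of an operator $U$ is $K_U$. Implicit constants depend only on dimensions, exponents and fixed cutoffs.

### Spherical harmonics

The following facts are classical and hold in every dimension $d\ge1$; see [1, Chapter 2] and [15, 18.5.9, 18.10.4].

The space $\mathcal H_\ell$ of spherical harmonics of degree $\ell$ has dimension $\simeq(\ell+1)^{d-1}$, and $\Delta_d=\ell(\ell+d-1)$ on it. Multiplication by a coordinate maps $\mathcal H_\ell$ into $\mathcal H_{\ell-1}+\mathcal H_{\ell+1}$. The projection onto $\mathcal H_\ell$ has kernel $(\dim\mathcal H_\ell)P^d_\ell(z\cdot z')$, where
$$P^d_\ell(u)=\sum_{r=0}^{\ell}\binom{\ell}{r}\frac{(\ell+d-1)_r}{(d/2)_r}\Big(\frac{u-1}{2}\Big)^r\tag{1}$$
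and $(c)_r=c(c+1)\cdots(c+r-1)$. Laplace's formula reads
$$P^d_\ell(\cosh\phi)=\int_{\mathbb S^{d-1}}(\cosh\phi+\xi_1\sinh\phi)^\ell\,d\xi.\tag{2}$$
An element of $\mathcal H_\ell$ invariant under the stabiliser of $z'$ in $O(d+1)$ is a multiple of $P^d_\ell(z\cdot z')$.

### The spectrum of $L$

The operator $\Delta_k$ commutes with $\Delta_d$ and is the Laplacian of $\mathbb S^k$ in the variable $\omega=y/|y|$. Hence $\mathcal H_\ell=\bigoplus_{m=0}^\ell\mathcal H_{\ell,m}$, where $\Delta_k=m(m+k-1)$ on $\mathcal H_{\ell,m}$. We always write
$$j=\ell-m,\qquad a=a_{\ell,m}=\sqrt{\frac{j+1}{\ell+1}}\in(0,1].$$
Let $A$ be the operator equal to $a_{\ell,m}$ on $\mathcal H_{\ell,m}$. The eigenvalue of $L$ on this space is
$$\lambda_{\ell,m}=\ell(\ell+d-1)-m(m+k-1)=j(\ell+m+k-1)+n\ell.\tag{3}$$
Thus $\lambda_{\ell,m}\ge\ell$ and $1+\lambda_{\ell,m}\simeq(j+1)(\ell+1)$. For integers $i\ge1$, define the cluster $C_i=\{(\ell,m):i-1\le\sqrt{\lambda_{\ell,m}}<i\}$. Then
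$$j+1\simeq ia,\qquad \ell+1\simeq i/a\qquad\text{on }C_i.\tag{4}$$

Let $K_{\ell,m}$ be the kernel of the projection onto $\mathcal H_{\ell,m}$, and put $E_{\ell,m}(z)=K_{\ell,m}(z,z)\ge0$. If $U$ equals the scalar $b_{\ell,m}$ on each $\mathcal H_{\ell,m}$, orthogonality gives
$$\|K_U(\cdot,z')\|_2^2=\sum_{\ell,m}|b_{\ell,m}|^2E_{\ell,m}(z').\tag{5}$$

### General facts on sums of squares

The fields in $\mathcal X$ are divergence free. They satisfy Hörmander's condition, since $[Z_{\mu d},Z_{\nu d}]=-Z_{\mu\nu}$. Let $\operatorname{dist}$ be the control distance: the infimum of travel times along curves $\dot z=\sum c_XX(z)$ with $\sum c_X^2\le1$. The sphere has finite diameter for this distance.

We use two facts that hold for every such family of vector fields on a compact connected manifold.

**(F1) Finite propagation speed** [12]. If $G$ is an even Schwartz function and $\operatorname{supp}\widehat G\subset[-t,t]$, then
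$$G(\sqrt L)=\frac1{2\pi}\int\widehat G(\xi)\cos(\xi\sqrt L)\,d\xi$$
has kernel supported in $\{\operatorname{dist}\le t\}$. The same holds for $\Delta_d$ with the Riemannian distance.

**(F2) The Duong–McIntosh criterion** [6, Theorem 1]. Let $\|U\|_{L^2\to L^2}\le M$. Suppose that, for every $r>0$, the operator $U(I-e^{-r^2L})$ is given off the diagonal by a kernel $k_r$ with
$$\sup_{z'}\int_{\operatorname{dist}(z,z')\ge r}|k_r(z,z')|\,d\sigma(z)\le M.$$
Then $\|U\|_{L^1\to L^{1,\infty}}\lesssim M$. The criterion applies because $\sigma$ is doubling for $\operatorname{dist}$ [13] and the heat kernel has Gaussian upper bounds [8].

## 3. The cluster estimate

Fix $z=(y,x)\in\mathbb S^d$ and put
$$p_{\ell,m}=\frac{E_{\ell,m}(z)}{\dim\mathcal H_\ell},\qquad T_{\ell,m}=\sum_{r=m}^{\ell}p_{\ell,r},\qquad T_{\ell,\ell+1}=0.$$
For each $\ell$, the numbers $p_{\ell,m}$ form a probability distribution in $m$, with tails $T_{\ell,m}$.

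Write $y=|y|\omega_0$ with $\omega_0\in\mathbb S^k$. The function $\omega\mapsto K_{\ell,m}((|y|\omega,x),z)$ is a spherical harmonic of degree $m$ on $\mathbb S^k$, invariant under the stabiliser of $\omega_0$. It therefore equals $E_{\ell,m}(z)P^k_m(\omega\cdot\omega_0)$. Summing over $m$ gives the polynomial identity
$$Q_\ell(u):=P^d_\ell\big(1+|y|^2(u-1)\big)=\sum_{m=0}^\ell p_{\ell,m}P^k_m(u).\tag{6}$$

**Lemma 1 (monotonicity).** *For $0\le m\le\ell$, we have $T_{\ell+1,m+1}\le T_{\ell,m}$.*

*Proof.* Since $T_{\ell,0}=1$, we may assume $m\ge1$. Let $\vartheta=(u-1)\frac{d}{du}$. Then
$$P^d_{\ell+1}-P^d_\ell=\vartheta\Big(\frac{P^d_{\ell+1}}{\ell+1}+\frac{P^d_\ell}{\ell+d-1}\Big),\tag{7}$$
where the last term is omitted if $\ell=0$. Indeed, by (1), comparing coefficients of $(u-1)^r$ reduces (7) to
$$\Big(1-\frac r{\ell+1}\Big)\binom{\ell+1}r(\ell+d)_r=\Big(1+\frac r{\ell+d-1}\Big)\binom\ell r(\ell+d-1)_r,$$
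and both sides equal $\binom\ell r(\ell+d)_r$. Since $\vartheta$ commutes with dilations about $u=1$, identity (7) also holds with $Q$ in place of $P^d$.

Define $\gamma\in(0,1)$ by $\gamma m=(1-\gamma)(m+k-1)$. For a polynomial $P=\sum_r c_r(P)P^k_r$, put
$$\Lambda(P)=\gamma c_m(P)+\sum_{r>m}c_r(P).$$
We claim that
$$\Lambda(\vartheta P)=\gamma m\,c_m(P).\tag{8}$$
Both sides vanish on constants. Next take $P=P^k_{r+1}/(r+1)+P^k_r/(r+k-1)$, omitting the last term if $r=0$. By (7) in dimension $k$, we have $\vartheta P=P^k_{r+1}-P^k_r$. So both sides of (8) equal $\gamma$ if $r=m-1$, equal $1-\gamma$ if $r=m$, and vanish otherwise. We have checked (8) on one polynomial of each degree, so it always holds.

Now apply (8) to $P=Q_{\ell+1}/(\ell+1)+Q_\ell/(\ell+d-1)$, for which $\vartheta P=Q_{\ell+1}-Q_\ell$. By (6),
$$\Lambda(Q_{\ell+1})=T_{\ell+1,m+1}+\gamma p_{\ell+1,m},\qquad \Lambda(Q_\ell)=T_{\ell,m}-(1-\gamma)p_{\ell,m}.$$
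Rearranging gives
$$T_{\ell,m}-T_{\ell+1,m+1}=\gamma\,\frac{j+1}{\ell+1}\,p_{\ell+1,m}+(1-\gamma)\,\frac{j+n}{\ell+d-1}\,p_{\ell,m}\ge0.\qquad\blacksquare$$

**Lemma 2 (tail bound).** *We have $T_{\ell,m}\lesssim a^ne^{-|x|^2/(4a^2)}$.*

*Proof.* For $0\le\phi\le1$, write
$$\cosh\phi+\xi_1\sinh\phi=e^\phi\big[1-\tfrac14(1-e^{-2\phi})|\xi-e_1|^2\big].$$
The bracket lies in $[e^{-2},1]$, so minus its logarithm is $\simeq\phi|\xi-e_1|^2$. Hence (2) gives
$$P^d_\ell(\cosh\phi)\simeq e^{\ell\phi}(1+\ell\phi)^{-(d-1)/2},\tag{9}$$
and likewise in dimension $k$.

Take $\phi=1/(j+1)$ and $\psi=(1-|x|^2/4)\phi$. Then
$$\cosh\phi-\cosh\psi\le\tfrac14|x|^2\phi\sinh\phi\le|x|^2(\cosh\phi-1),$$
that is, $1+|y|^2(\cosh\phi-1)\le\cosh\psi$.

For $u\ge1$, the polynomials (1) are positive and nondecreasing in both $u$ and the degree. Evaluating (6) at $u=\cosh\phi$ and using (9), we get
$$T_{\ell,m}\le\frac{P^d_\ell(\cosh\psi)}{P^k_m(\cosh\phi)}\lesssim e^{j\phi-\ell\phi|x|^2/4}(1+\ell\phi)^{-n/2}.$$
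Finally, $j\phi\le1$ and $1+\ell\phi\ge a^{-2}$. $\blacksquare$

**Proposition 3 (cluster estimate).** *For $0\le\beta<k$ and $i\ge1$,*
$$\sum_{(\ell,m)\in C_i}a_{\ell,m}^\beta E_{\ell,m}(z)\lesssim i^{d-1}(|x|+1/i)^{\beta-k}.$$

*Proof.* Fix a dyadic number $\alpha\le1$ and consider the pairs in $C_i$ with $\alpha/2<a\le\alpha$. By (4), there are none unless $\alpha\gtrsim1/i$, and all of them satisfy $j+1\ge ci\alpha$ for a constant $c>0$. Their eigenvalues lie in an interval of length $2i$. We can therefore divide them into $O(1/\alpha)$ classes, in each of which the eigenvalues differ by less than $ci\alpha$.

Let $(\ell,m)$ and $(\ell+q,m')$ belong to the same class, with $q\ge1$. If $m'\le m+q$, then (3) gives
$$\lambda_{\ell+q,m'}\ge\lambda_{\ell+q,m+q}=\lambda_{\ell,m}+q(2j+n)\ge\lambda_{\ell,m}+ci\alpha,$$
which is impossible. So $m'\ge m+q+1$, and Lemma 1 gives
$$T_{\ell+q,m'}\le T_{\ell+q,m+q+1}\le T_{\ell,m+1}.$$

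It follows that the intervals $(T_{\ell,m+1},T_{\ell,m}]$ attached to the members of one class are pairwise disjoint. (For members with the same $\ell$ this is obvious.) These intervals have lengths $p_{\ell,m}$. Hence, by Lemma 2,
$$\sum_{\text{class}}p_{\ell,m}\le\max_{\text{class}}T_{\ell,m}\lesssim\alpha^ne^{-|x|^2/(4\alpha^2)}.$$

By (4), $\dim\mathcal H_\ell\simeq(i/\alpha)^{d-1}$. The sum in the proposition is thus at most a constant times
$$\sum_{\alpha\gtrsim1/i}\alpha^\beta\,\alpha^{-1}(i/\alpha)^{d-1}\alpha^ne^{-|x|^2/(4\alpha^2)}=i^{d-1}\sum_{\alpha\gtrsim1/i}\alpha^{\beta-k}e^{-|x|^2/(4\alpha^2)}.$$
Since $\beta<k$, the last dyadic sum is $\lesssim\min\{i,1/|x|\}^{k-\beta}$. $\blacksquare$

## 4. The weight $|x|$

**Lemma 4.** *For every $\beta\ge0$ and $f\in L^2$, we have $\||x|^{\beta/2}f\|_2\lesssim\|A^{\beta/2}f\|_2$.*

*Proof.* Let $z_\kappa$, with $\kappa>k$, be a coordinate of $x$. For $\mu<\nu\le k$, it commutes with $Z_{\mu\nu}$, and
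$$z_\kappa Z_{\mu\nu}=z_\nu Z_{\mu\kappa}-z_\mu Z_{\nu\kappa}.$$
So for $f\in\mathcal H_{\ell,m}$,
$$m(m+k-1)\|z_\kappa f\|_2^2=\sum_{\mu<\nu\le k}\|z_\kappa Z_{\mu\nu}f\|_2^2\lesssim\sum_{X\in\mathcal X}\|Xf\|_2^2=\lambda_{\ell,m}\|f\|_2^2.$$
If $m>\ell/2$, this gives $\|z_\kappa f\|_2\lesssim a\|f\|_2$. If $m\le\ell/2$, the same bound is trivial because $a\simeq1$.

Moreover, $z_\kappa f\in\mathcal H_{\ell-1,m}+\mathcal H_{\ell+1,m}$, and neighbouring pairs have comparable values of $a$. By orthogonality,
$$\|A^Nz_\kappa f\|_2\lesssim\|A^{N+1}f\|_2\qquad(f\in L^2,\ N=0,1,2,\dots).$$
Iterating gives $\||x|^Nf\|_2\lesssim\|A^Nf\|_2$, that is, $|x|^{2N}\le CA^{2N}$ as operators. Choose $2N>\beta$ and raise this inequality to the power $\beta/(2N)$, using the Löwner–Heinz inequality. $\blacksquare$

For a unit vector $v$, the sum $\sum_X|X(z\cdot v)|^2$ is at most $1$, and it equals $|x|^2$ if $v\in\mathbb R^{k+1}\times\{0\}$. The curves defining $\operatorname{dist}$ therefore satisfy $|\dot z|\le1$ and $|\dot y|\le|x|$. Hence
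$$\operatorname{dist}(z,z')\le t\quad\Longrightarrow\quad|z-z'|\le t,\quad|y-y'|\le t(|x'|+t).\tag{10}$$
Also, in the region $|y|\ge1/2$, the coordinates $(x,\omega)$ satisfy
$$d\sigma\simeq dx\,d\omega,\qquad|\omega-\omega'|\lesssim|y-y'|.\tag{11}$$

**Lemma 5.** *Let $0\le\beta<n$, $t>0$ and $\tau=\min\{t,1\}$. Then*
$$\int_{\operatorname{dist}(z,z')\le t}|x|^{-\beta}\,d\sigma(z)\lesssim\tau^d(|x'|+\tau)^{k-\beta}.$$

*Proof.* If $t\ge1/8$, it suffices that $|x|^{-\beta}$ is integrable, which follows from (11). If $t<1/8$ and $|x'|\ge1/4$, the integrand is bounded and the domain lies in a cap of measure $\lesssim t^d$. In the remaining case, (10) and (11) bound the integral by a constant times
$$\big(t(|x'|+t)\big)^k\int_{|x-x'|\le t}|x|^{-\beta}\,dx\lesssim t^d(|x'|+t)^{k-\beta}.\qquad\blacksquare$$

## 5. Proof of Theorem A

**Proposition 6.** *Let $s>\max\{d,2k\}/2$. There is $\varepsilon>0$ such that, for every even $F\in H^s$ supported in $[-1,1]$ and all $R>0$, $r\ge0$ and $z'\in\mathbb S^d$,*
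$$\int_{\operatorname{dist}(z,z')\ge r}|K_{F(\sqrt L/R)}(z,z')|\,d\sigma(z)\lesssim(1+Rr)^{-\varepsilon}\|F\|_{H^s}.$$

*Proof.* Normalise $\|F\|_{H^s}=1$. If $R<1$, the kernel is the constant $F(0)$, and the claim holds because the diameter is finite. So let $R\ge1$.

Use a smooth even dyadic partition of unity on the Fourier side to write $F=\sum_{\rho=1,2,4,\dots}F_\rho$. Here $\widehat F_\rho$ is supported in $|\xi|\le\rho$, and also in $|\xi|\ge\rho/4$ if $\rho>1$. Each $F_\rho$ is an even Schwartz function. By the support condition, $\|u^qF\|_{H^s}\lesssim_q1$ for every integer $q\ge0$. Plancherel's theorem and Leibniz's rule therefore give, for every $N$,
$$\int(1+|u|)^N\big(|F_\rho|^2+\rho^{-2}|F_\rho'|^2\big)\,du\lesssim_N\rho^{-2s}.$$

Fix $\rho$ and put
$$G=F_\rho(\cdot/R),\qquad t=\rho/R,\qquad\tau=\min\{t,1\},\qquad g_i=\sup_{[i-1,i]}|G|^2.$$
By the fundamental theorem of calculus,
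$$g_i\le\int_{i-1}^i\big(|G|^2+2|GG'|\big)\le(1+t)\int_{i-1}^i\big(|G|^2+t^{-2}|G'|^2\big).$$
Since $\tau(1+t)\le2t$, summing and rescaling give
$$\tau\sum_{i\ge1}(1+i/R)^Ng_i\lesssim_N\rho^{1-2s}.\tag{12}$$

Because $d+k-\min\{n,k\}=\max\{d,2k\}$, we can choose $0\le\beta<\min\{n,k\}$ such that
$$2\varepsilon:=2s-(d+k-\beta)>0.$$
Let $K=K_{G(\sqrt L)}(\cdot,z')$. Lemma 4, (5) and Proposition 3 give
$$\int|x|^\beta|K|^2\,d\sigma\lesssim\sum_ig_i\,i^{d-1}(|x'|+1/i)^{\beta-k}.$$
By (F1), $K$ is supported where $\operatorname{dist}(z,z')\le t$. So Cauchy–Schwarz and Lemma 5 give
$$\|K\|_1^2\lesssim\tau\sum_ig_i\,(\tau i)^{d-1}\Big(\frac{|x'|+\tau}{|x'|+1/i}\Big)^{k-\beta}.$$
Both $\tau i$ and the fraction are at most $1+\tau i\le\rho(1+i/R)$. Hence (12) yields $\|K\|_1\lesssim\rho^{-\varepsilon}$.

The sum of these kernels over $\rho$ converges in $L^1$. It equals $K_{F(\sqrt L/R)}(\cdot,z')$, since the two have the same spherical harmonic expansion. Only the terms with $\rho\ge Rr$ contribute where $\operatorname{dist}(z,z')\ge r$. Summing them proves the proposition. $\blacksquare$

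The rest is a standard argument (compare [7]), which uses only the conclusion of Proposition 6 and $s>1$. Fix $\chi\in C_c^\infty((1/4,1))$ with $\sum_{R\in2^{\mathbb Z}}\chi(u/R)=1$ for $u>0$. By even extension, Proposition 6 also applies to functions supported in $[1/4,1]$. With $r=0$, it bounds the $L^1\to L^1$ norm.

**Proof of (i).** The function $\chi_0(u)=1-\sum_{R\ge4}\chi(|u|/R)$ is smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $u\ge0$,
$$F(u)=F(0)\chi_0(u)+\sum_{b\in2^{\mathbb Z},\ b\le2}(V_bF)(u/b),\qquad V_bF=\chi\cdot\big(F(b\,\cdot)-F(0)\big).$$
On $[0,1]$ we have $|F(bu)-F(0)|\le b^{1/2}\|F'\|_2$. Also, the $q$-th derivative of $F(b\,\cdot)$ has $L^2$ norm $b^{q-1/2}\|F^{(q)}\|_2$. So $V_b$ has norm $O(b^{1/2})$ on $H^N$ for each integer $N\ge1$, and hence on $H^s$ by interpolation.

Apply Proposition 6 with $r=0$ to $\chi_0(2\,\cdot)$ and to each $V_bF$, and sum over $b$. $\blacksquare$

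**Proof of (ii).** Let $M$ be the right side of (ii). Its term $t=0$ controls $|F(0)|$. Finitely many dilates of $\{\eta\ne0\}$ cover $\operatorname{supp}\chi$, so $\|\chi F(R\,\cdot)\|_{H^s}\lesssim M$ for all $R>0$. In particular $\|F(\sqrt L)\|_{L^2\to L^2}\lesssim M$.

For $r>0$ we have, with strong convergence on $L^2$,
$$F(\sqrt L)(I-e^{-r^2L})=\sum_{R\in2^{\mathbb Z}}F^{R}(\sqrt L/R),\qquad F^{R}(u)=\chi(u)F(Ru)(1-e^{-r^2R^2u^2}).$$
Here $\|F^{R}\|_{H^s}\lesssim M\min\{1,(Rr)^2\}$. By Proposition 6, the kernels are summable in $L^1$ away from the diagonal, and the integral in (F2) is at most a constant times
$$M\sum_{R\in2^{\mathbb Z}}\min\{1,(Rr)^2\}(1+Rr)^{-\varepsilon}\lesssim M.$$
This gives the weak type bound. Interpolation and duality give the $L^p$ bounds. $\blacksquare$

The proof of Theorem A is complete.

## 6. Supplement: the threshold $d/2$

When $k>n$, the preceding argument loses because $|x|^{-\beta}$ is integrable only for $\beta<n$, while Proposition 3 allows every $\beta<k$. To use the full range, we show that waves travel in the $y$ variables at speed about $A$.

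**Lemma 7.** *For $f\in C^\infty(\mathbb S^d)$, $y'\in\mathbb R^{k+1}$, $t\in\mathbb R$ and integers $N\ge1$,*
$$\big\||y-y'|^N\cos(t\sqrt L)f\big\|_2\lesssim_N\big\||y-y'|^Nf\big\|_2+|t|^N\|A^Nf\|_2.$$

*Proof.* Let $v=L^{-1/2}\sin(t\sqrt L)f$, and let $\mathbf e=|\partial_tv|^2+\sum_X|Xv|^2$ be its energy density.

Each $X\in\mathcal X$ maps $\mathcal H_{\ell,m}$ into $\mathcal H_{\ell,m-1}+\mathcal H_{\ell,m}+\mathcal H_{\ell,m+1}$. Indeed, $X$ commutes with $\Delta_d$, while multiplication by a coordinate of $y$, or differentiation in it, changes the degree in $\omega$ by $\pm1$. The norm of $X$ on $\mathcal H_{\ell,m}$ is at most $\sqrt{\lambda_{\ell,m}}$. So
$$\|A^NXv\|_2\lesssim\|A^N\sqrt L\,v\|_2\le\|A^Nf\|_2.$$
Also $\|A^N\partial_tv\|_2\le\|A^Nf\|_2$. By Lemma 4, $\int|x|^{2N}\mathbf e\,d\sigma\lesssim\|A^Nf\|_2^2$ at all times.

Put $W(t)=\int|y-y'|^{2N}\mathbf e\,d\sigma$. We have $\partial_t\mathbf e=2\operatorname{Re}\sum_XX(\overline{\partial_tv}\,Xv)$ and $|Xy|\le|x|$. Integration by parts and Hölder's inequality give
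$$|W'|\lesssim\int|y-y'|^{2N-1}|x|\,\mathbf e\,d\sigma\lesssim W^{1-1/(2N)}\|A^Nf\|_2^{1/N}.$$
Thus $W(t)^{1/(2N)}\le W(0)^{1/(2N)}+C|t|\,\|A^Nf\|_2^{1/N}$. Finally, $\partial_tv=\cos(t\sqrt L)f$, and $\mathbf e=|f|^2$ at $t=0$. $\blacksquare$

**Proof of Theorem B.** It suffices to prove Proposition 6 for $s>d/2$. Again assume $\|F\|_{H^s}=1$ and $R\ge1$. Choose $\delta\in(0,1)$ and then an integer $N$ such that
$$2\varepsilon_0:=2s-d-(k+1)\delta>0,\qquad2\delta N\ge k+1.$$

Take an even Schwartz function $\Phi$ with $\operatorname{supp}\widehat\Phi\subset[-1,1]$, with no zeros in $[-1,1]$, and with $|1-\Phi(u)|\lesssim|u|^N$. For example, let $\Phi=1-(1-\Phi_0)^N$, where $\Phi_0(0)=1$ and $\widehat\Phi_0\ge0$ is even, smooth and supported in $[-1/N,1/N]$.

Decompose $F/\Phi$, instead of $F$, as in Section 5. Keep the notation $\rho,G,t,\tau,g_i$, so that (12) holds. Put
$$f=K_{\Phi(\sqrt L/R)}(\cdot,z'),\qquad K=G(\sqrt L)f.$$
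Both functions are smooth because $\lambda_{\ell,m}\ge\ell$. By (F1), $K$ is supported in $B=\{z:\operatorname{dist}(z,z')\le2t\}$. We will prove
$$\|K\|_1\lesssim(1+\log\rho)\rho^{-\varepsilon_0}.\tag{13}$$
Summing over $\rho\ge Rr/2$ then gives Proposition 6 for any $\varepsilon\in(0,\varepsilon_0)$.

*Step 1: shells.* Put $h_0=|x'|+1/R$, so that
$$h_0\le(1+i/R)(|x'|+1/i)\qquad(i\ge1).\tag{14}$$
For $h=h_0,2h_0,4h_0,\dots$, define
$$B_h=\{z\in B:|y-y'|\le\rho^\delta th\},\qquad\Omega_h=B_{2h}\setminus B_h.$$
Then
$$\sigma(B_h)\lesssim\tau^n(\rho^\delta th)^k\le\rho^{k\delta}\tau\,t^{d-1}h^k.\tag{15}$$
If $\rho^\delta th\ge\tau/4$, this follows from $\sigma(B)\lesssim\tau^d$. Otherwise $|x'|<1/4$ and $|y-y'|<1/4$ on $B_h$, so it follows from (10) and (11).

Suppose $\Omega_h\ne\emptyset$. Then (10) gives $h\le2|x'|+4t\le4\rho h_0$, and $|y-y'|\le2$ gives $h\le2/t\le2R$. In particular, there are $O(1+\log\rho)$ nonempty shells. It remains to bound the integral of $|K|$ over $B_{h_0}$, and over each shell, by $C\rho^{-\varepsilon_0}$. We use Cauchy–Schwarz each time.

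*Step 2: the centre.* By (5), Proposition 3 with $\beta=0$, (14), (15) and (12),
$$\sigma(B_{h_0})\|K\|_2^2\lesssim\rho^{k\delta}\tau\sum_ig_i\,(ti)^{d-1}(1+i/R)^k\lesssim\rho^{k\delta+d-2s}\le\rho^{-2\varepsilon_0}.$$

*Step 3: low frequencies on a shell.* Fix a nonempty $\Omega_h$. Put $S=\Phi(h\sqrt{\Delta_d}/R)$ and $\beta=k-\delta$. By (4) and $h\le2R$, the eigenvalue $S_\ell$ of $S$ on $\mathcal H_{\ell,m}$ satisfies
$$|S_\ell|^2\lesssim\Big(\frac{Ra}{hi}\Big)^\beta,\qquad|1-S_\ell|\lesssim\Big(\frac{hi}{Ra}\Big)^N\qquad\text{on }C_i.\tag{16}$$
The first bound, (5), Proposition 3 and (15) give
$$\sigma(\Omega_h)\|SK\|_2^2\lesssim\rho^{k\delta+d-1}\,\tau\sum_ig_i\Big(\frac iR\Big)^{d-1-\beta}\Big(\frac h{|x'|+1/i}\Big)^\delta\lesssim\rho^{-2\varepsilon_0}.$$
The last step uses $\beta\le d-1$, $h\le4\rho h_0$, (14) and (12).

*Step 4: high frequencies on a shell.* Let $w=(I-S)f$. By (F1) and (10), $f$ is supported in $|y-y'|\le h_0/R$. The operator $S$ enlarges supports by at most $h/R$. So $w$ is supported in $|y-y'|\le2h/R\le2th$.

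The second bound in (16), Proposition 3 with $\beta=0$, and (14) give
$$\|w\|_2^2+h^{-2N}\|A^Nw\|_2^2\lesssim h_0^{-k}\sum_ii^{d-1}(1+i/R)^{2N+k}\sup_{[i-1,i]}|\Phi(\cdot/R)|^2\lesssim R^dh_0^{-k}.$$
Now
$$(I-S)K=\frac1{2\pi}\int_{-t}^t\widehat G(\xi)\cos(\xi\sqrt L)w\,d\xi,$$
and $\|\widehat G\|_1\lesssim\rho^{1/2-s}$ by Cauchy–Schwarz. Hence Lemma 7 gives
$$\big\||y-y'|^N(I-S)K\big\|_2^2\lesssim\rho^{1-2s}(th)^{2N}R^dh_0^{-k}.$$
On $\Omega_h$ we have $|y-y'|>\rho^\delta th$. Using (15), $h\le4\rho h_0$ and the choice of $N$, we obtain
$$\sigma(\Omega_h)\int_{\Omega_h}|(I-S)K|^2\,d\sigma\lesssim\rho^{k\delta+d+1-2s-2\delta N}(h/h_0)^k\lesssim\rho^{-2\varepsilon_0}.$$
This proves (13), and with it Theorem B. $\blacksquare$
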